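\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cX{\mathcal{X}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\gm{\mathbb{G}_{\mathrm m}}
\newcommand\mmu{\boldsymbol{\mu}}
\renewcommand\H{\operatorname{H}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
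\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\trdeg}{tr\,deg}

\begin{document}

\title{Essential dimension of curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brosnan, Reichstein and Vistoli computed the essential dimension of the stack $\cM_{g,n}$ and found that it is infinite precisely when $(g,n)=(1,0)$. We refine this infinite value to an exact formula. Over any base field, and for every $d\ge 3$, the number of parameters needed to define the curves of genus one with a point of degree at most $d$ is the largest prime power not exceeding $d$. We also bound the number of parameters for each individual index. In characteristic $0$ this bound is sharp whenever at most two of the primary factors of the index exceed $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the following problem.

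\begin{question}\label{q.main}
Fix a field $k$ and an integer $d\ge1$. Consider the smooth curves of genus one, over all extensions of $k$, that have a closed point of degree at most $d$. How many independent parameters over $k$ does it take to define such a curve?
\end{question}

For a curve $C$ over a field $K\supseteq k$, the number of parameters is the \emph{essential dimension} $\ed_k C$. It is the least value of $\trdeg_k K_0$ over the fields $k\subseteq K_0\subseteq K$ to which $C$ descends. Taking the supremum over all $n$-pointed curves of genus $g$ gives $\ed\cM_{g,n}$. The main theorem of Brosnan, Reichstein and Vistoli \cite[Theorem~1.2]{brv} determines this number in characteristic $0$. It is $3g-3+n$ with finitely many exceptions, and it is finite with one exception:
\[
\ed\cM_{1,0}=+\infty .
\]

A curve of genus $g\neq1$ always has a closed point of degree at most $|2g-2|$. In genus one there is no such bound, and Question~\ref{q.main} asks what happens when one is imposed. The least degree of a closed point on a curve of genus one is called its \emph{index}. We write $\cM_{1,0}^{\le d}$ for the class of curves of index at most $d$, and $\cM_{1,0}^{d}$ for the class of curves of index dividing $d$. The essential dimension of such a class is the supremum of $\ed_k C$ over its members. The classes $\cM_{1,0}^{\le d}$ exhaust the curves of genus one, and our main theorem computes the essential dimension of each of them.

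\begin{theorem}\label{t.main}
Over an arbitrary field $k$,
\[
\ed\cM_{1,0}^{\le d}=
\begin{cases}
2 & \text{if } d=1;\\
3 & \text{if } d=2;\\
\text{the largest prime power}\le d & \text{if } d\ge3.
\end{cases}
\]
\end{theorem}

This answers Question~\ref{q.main} completely. It is deduced from a statement about one index at a time.

\begin{theorem}\label{t.index}
Let $d=d_1\cdots d_r\ge3$, where $d_1>\dots>d_r>1$ are powers of distinct primes, and set
\[
\sigma(d)=1+(d_1-1)+\dots+(d_r-1).
\]
\begin{enumeratea}
\item Over every field, $\ed\cM_{1,0}^d\le\sigma(d)$.
\item Over every field, equality holds if $d$ is a prime power or twice a prime power.
\item Suppose that $r\ge2$ and that $\chr k$ is $0$ or divides $d_1d_2$. Then equality holds if at most two of the $d_i$ exceed $2$. If $r\ge3$, then $\ed\cM_{1,0}^d\ge d_1+d_2$.
\end{enumeratea}
\end{theorem}

For example, in characteristic $0$ the values for $d=29$, $30$, $31$, $32$, $33$ are $29$, $8$, $31$, $32$, $13$. We do not know whether equality holds in (a) for every $d$. In characteristic $0$ the first case left open is $d=60$, where the value is $9$ or $10$.

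Our upper bounds produce models whose index still divides $d$, while our lower bounds apply to all models. So both theorems remain true if the descended curve is required to lie in the same class.

The upper bounds are obtained by rigidifying a curve with divisors on its primary components. The lower bounds come from the following comparison with the canonical dimension $\cd\alpha$ of a Brauer class, whose definition is recalled in \S\ref{s.cd}.

\begin{theorem}\label{t.lower}
Let $\alpha$ be the class of a cyclic algebra of degree $d$ over some extension of $k$. Then
\begin{enumeratea}
\item $\ed\cM_{1,0}^{d}\ge\cd\alpha+1$;
\item $\ed\cM_{1,0}^{\ell d}\ge\cd\alpha+2$ for every prime $\ell\nmid d$;
\item if $d=2$, then $\ed\cM_{1,0}^{2}\ge\cd\alpha+2$.
\end{enumeratea}
\end{theorem}

The closest earlier result is the proof that $\ed\cM_{1,0}=+\infty$ in \cite[\S8]{brv}. It uses torsors under the $\ell^n$-torsion of a Tate curve to obtain curves that need at least $\ell^n-1$ parameters. Those curves have period dividing $\ell^n$, but the argument bounds their index only by $\ell^{2n}$, and it gives no upper bound on the essential dimension. We take the use of Tate curves from there, the choice of Tate parameter from Fakhruddin's appendix to \cite{brv}, and the device of gaining one parameter through a ramified twist from the proof of \cite[Theorem~4.1]{brv}. To make the estimate exact we control the index, and we show that a divisor class descends along with the curve.

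The case $d=1$ of Theorem~\ref{t.main} is contained in \cite{brv} and its appendix. For plane cubics up to projective equivalence, the value $3$ was found by Berhuy and Favi \cite{bf}. The finite values in \cite[Theorem~1.2]{brv} rest on a genericity theorem, later extended in \cite{rv} and \cite{bv}. These extensions do not apply to $\cM_{1,0}$, whose stabilizers are not affine. Two related problems, torsors under a fixed abelian variety over a number field and line bundles on a fixed curve of genus one, are treated in \cite{bs} and \cite{gao}.

\section{Curves of genus one and finite torsors}

Curves are smooth, projective and geometrically connected. Torsors and cohomology are taken in the fppf topology, so no assumption on the characteristic is needed.

Let $C$ be a curve of genus one over $K$, with Picard scheme $\Pic_C$ and Jacobian $E$. By Riemann--Roch, the index of $C$ divides $d$ if and only if $C$ has a line bundle of degree $d$. There is an exact sequence
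\[
0\longrightarrow\Pic(C)\longrightarrow\Pic_C(K)\overset{\delta}{\longrightarrow}\Br K .
\]
If $\lambda\in\Pic_C(K)$ has degree $d>0$, the effective divisors in the class $\lambda$ form a Brauer--Severi variety $|\lambda|$ of dimension $d-1$. Its Brauer class is $\pm\delta(\lambda)$.

For $\xi\in\H^1(K,E[d])$, let $E_\xi$ be the twist of $E$ by $\xi$, where $E[d]$ acts by translations. The class of the divisor $d(0)$ is invariant under $E[d]$, so it defines a class $\lambda_\xi\in\Pic^d_{E_\xi}(K)$. Conversely, every pair $(C,\lambda)$ with Jacobian $E$ and $\deg\lambda=d$ has the form $(E_\xi,\lambda_\xi)$. The torsor $\xi$ is recovered as the fiber over $\lambda$ of
\begin{equation}\label{e.fiber}
C\longrightarrow\Pic^d_C,\qquad x\longmapsto[d(x)].
\end{equation}

A field of definition of $C$ need not be one of $\lambda$. The next lemma gives a situation in which it is.

\begin{lemma}\label{l.descent}
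Let $F\subseteq K_0\subseteq K\subseteq K'$ be fields. Assume that $K_0$ is algebraically closed in $K$ and that $K'$ is the function field of a geometrically rational $F$-variety. Let $E$ be an elliptic curve over $F$, and let $C_0$ be a curve of genus one over $K_0$ whose Jacobian $J$ becomes isomorphic to $E$ over $K'$.
\begin{enumeratea}
\item We have $\Pic_{C_0}(K)=\Pic_{C_0}(K_0)$.
\item If $(C_0)_K\simeq E_\xi$ for some $\xi\in\H^1(K,E[d])$, then $\xi$ descends to $K_0$.
\end{enumeratea}
\end{lemma}

\begin{proof}
(a) Let $K_0'$ be the algebraic closure of $K_0$ in $K'$. The $K_0$-scheme $\Isom(J,E_{K_0})$ of isomorphisms of elliptic curves is finite, so $J$ and $E$ are isomorphic over $K_0'$. A rational map from a geometrically rational variety to $E$ is constant, so $E(K')=E(F)$. Hence $J(K')=J(K_0')$, and every $K$-point of $J$ lies over a closed point of $J$.

Choose a line bundle $M$ of degree $N>0$ on $C_0$. For each $d$, the morphism $\Pic^d_{C_0}\to J$ given by $\lambda\mapsto N\lambda-d[M]$ is finite. Thus every $K$-point of $\Pic^d_{C_0}$ also lies over a closed point. The residue field of that point is algebraic over $K_0$ and is contained in $K$, so it equals $K_0$.

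(b) The given isomorphism identifies $J_K$ with $E_K$. This identification is a $K$-point of a finite $K_0$-scheme, so it is defined over $K_0$. By (a), so is $\lambda_\xi$. The fiber over $\lambda_\xi$ of the map \eqref{e.fiber} for $C_0$ is then an $E[d]$-torsor over $K_0$ that induces $\xi$.
\end{proof}

\begin{lemma}\label{l.j}
Let $k\subseteq F\subseteq K$, and let $C$ be a curve of genus one over $K$. Suppose that the $j$-invariant of its Jacobian lies in $F$ and is transcendental over $k$. Then $C$ descends to a field $F\subseteq K_0\subseteq K$, algebraically closed in $K$, with $\trdeg_FK_0\le\ed_kC-1$.
\end{lemma}

\begin{proof}
Let $K_1$ be a field of definition of $C$ with $\trdeg_kK_1=\ed_kC$. It contains $j$, so it has a transcendence basis containing $j$. Take for $K_0$ the algebraic closure of $FK_1$ in $K$.
\end{proof}

\section{An upper bound}

We will use the fact that a $K$-point of an algebraic space of finite type and dimension $n$ over $k$ descends to a field of transcendence degree at most $n$; see \cite[Example~2.4]{brv}. In both proofs of this section we may assume that $K$ is infinite, since otherwise $\trdeg_kK=0$.

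\begin{proposition}\label{p.upper}
Let $d\ge3$. A curve $C/K$ of genus one and index dividing $d$ has a model, also of index dividing $d$, over a field of transcendence degree at most $\sigma(d)$ over $k$.
\end{proposition}

\begin{proof}
Let $\mathcal E\to\cM_{1,1}$ be the universal elliptic curve. Let $\cP\to\cM_{1,1}$ be the fiber product of the projective bundles $|d_i(0)|$, for $i=1,\dots,r$. The group scheme $\mathcal E[d]=\prod_i\mathcal E[d_i]$ acts on $\cP$, the $i$-th factor acting on $|d_i(0)|$ by translation. The quotient
\[
\cX=[\cP/\mathcal E[d]]
\]
is an algebraic stack of finite type and dimension $\sigma(d)$, with finite inertia. The points with trivial automorphism group scheme form an open substack $\cX^0$, which is an algebraic space.

An object of $\cX$ over a field consists of an elliptic curve $E$, a torsor $\xi=(\xi_1,\dots,\xi_r)$ under $\prod_iE[d_i]$, and divisors $D_i\in|\lambda_{\xi_i}|$ on the curves $E_{\xi_i}$. For such an object the index of $E_\xi$ divides $d$: push the zero-cycle $D_1\times\dots\times D_r$ forward along the addition map $\prod_iE_{\xi_i}\to E_\xi$.

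Choose a line bundle of degree $d$ on $C$, and use it to write $C=E_\xi$ with $\delta(\lambda_\xi)=0$. It suffices to lift $(E,\xi)$ to a $K$-point of $\cX^0$. The lifts to $\cX$ are the $K$-points of
\[
P=|\lambda_{\xi_1}|\times\dots\times|\lambda_{\xi_r}|.
\]
We show that $P(K)$ is dense in $P$ and that the inverse image of $\cX^0$ in $P$ is not empty.

Fix $i$. The finite scheme $\prod_{j\ne i}\xi_j$ has length prime to the prime power $d_i$, so it has a point over an extension $L/K$ of degree prime to $d_i$. Over $L$ we have $E_\xi=E_{\xi_i}$ and $\lambda_\xi=(d/d_i)\lambda_{\xi_i}$. Therefore $\delta(\lambda_{\xi_i})\in\Br K$ is killed by $[L:K]\,d/d_i$. It is also killed by $d_i$, so it vanishes. Hence $P$ is a product of projective spaces, and $P(K)$ is dense.

For the second assertion we may pass to $\overline K$. We must find a point of $\prod_i|d_i(0)|$ with trivial scheme-theoretic stabilizer in $\Gamma=E[d]\rtimes\Aut(E)$. An element $(a_1,\dots,a_r;\phi)$ of $\Gamma(\overline K)$ acts on the $i$-th factor through the automorphism $x\mapsto\phi(x)+a_i$ of $E$. Suppose that it acts trivially on every factor. If $d_i\ge3$, then $d_i(0)$ is very ample, so $\phi=1$ and $a_i=0$; this applies at least to $i=1$. If $d_i=2$, then $x+a_i\in\{x,-x\}$ for all $x$, so again $a_i=0$. Thus the finite group $\Gamma(\overline K)$ acts faithfully, and a general point $(D_1,\dots,D_r)$ has trivial stabilizer in $\Gamma(\overline K)$.

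At a general point the divisors $D_i$ are also reduced. Since $\Aut(E)$ is \'etale, a non-zero element of the Lie algebra of $\Gamma$ acts on some factor through a nowhere vanishing vector field on $E$. Such a vector field does not preserve a non-empty reduced divisor. So the stabilizer has trivial Lie algebra as well, and is therefore trivial.
\end{proof}

\begin{proposition}\label{p.two}
A curve $C/K$ of genus one and index dividing $2$ has a model, also of index dividing $2$, over a field of transcendence degree at most $3$ over $k$.
\end{proposition}

\begin{proof}
A line bundle $\lambda$ of degree $2$ defines a map $C\to\PP^1$, which is the quotient by the involution $\iota\colon x\mapsto\lambda-x$. The automorphisms of $C_{\overline K}$ preserving $\lambda$ form a finite group. Choose a fiber $\tau$ over a point of $\PP^1(K)$ that contains no fixed point of a non-trivial element of this group. Then $\tau$ is a torsor under $\langle\iota\rangle=\ZZ/2$.

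Twist $C$ by $\tau$. In the resulting curve $C'$ the fiber becomes a pair of rational points $x_1,x_2$, and $(C',x_1,x_2)$ has no non-trivial geometric automorphisms. Since $\cM_{1,2}$ is a Deligne--Mumford stack of dimension $2$, this pointed curve descends to a field of transcendence degree at most $2$. So does the double cover $C'\to\PP^1$ given by $|x_1+x_2|$. The torsor $\tau$ needs at most one more parameter, by Kummer or Artin--Schreier theory. Twisting back gives a model of $C$ that is a double cover of $\PP^1$.
\end{proof}

\section{The canonical dimension of cyclic algebras}\label{s.cd}

Let $\alpha\in\Br F$. The \emph{canonical dimension} $\cd\alpha$ is the least integer $c$ such that every extension of $F$ splitting $\alpha$ contains a splitting field of transcendence degree at most $c$ over $F$. We need two known facts, both valid in any characteristic; see \cite{km} and the summary in \cite[\S4]{brv}.

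First, let $X$ be a Brauer--Severi variety of class $\alpha$. Then $\cd\alpha$ is the least dimension of the image of a rational map $X\dashrightarrow X$. Equivalently, it is the least transcendence degree of a splitting field contained in $F(X)$. Second, by a theorem of Karpenko,
\begin{equation}\label{e.karpenko}
\cd\alpha=n-1\quad\text{if the index of $\alpha$ is a prime power $n$.}
\end{equation}

For $\chi\in\H^1(F,\ZZ/d)\subseteq\H^1(F,\QQ/\ZZ)$ and $u\in F^*$, we write $(\chi,u)$ for the class of the corresponding cyclic algebra of degree $d$. This symbol is additive in $\chi$ and multiplicative in $u$.

\begin{example}\label{ex.generic}
Let $\ZZ/d$ permute the variables $w_1,\dots,w_d$ cyclically. Let $F_0\subseteq k(w_1,\dots,w_d)$ be the fixed field, $\chi$ the character of this extension, and $u$ a further variable. The class $(\chi,u)\in\Br F_0(u)$ has order $d$, since its residue at $u=0$ does. Hence it has index $d$.
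\end{example}

We will use the following standard fact about valuations. Let $R$ be a valuation ring with residue field $\kappa$, and let $L/\kappa$ be any extension. Then $R$ is dominated by a henselian valuation ring with residue field $L$. One constructs it by transfinite induction, adjoining variables with the Gauss valuation and roots of monic lifts of irreducible polynomials, and then henselizing.

\begin{lemma}\label{l.specialize}
Let $R$ be a valuation ring with fraction field $F$ and residue field $\kappa$, and let $\alpha$ be the class of an Azumaya algebra over $R$. Then $\cd\alpha_\kappa\le\cd\alpha_F$.
\end{lemma}

\begin{proof}
Let $X$ be the Brauer--Severi scheme of the algebra, and suppose that $X(L)\neq\emptyset$ for some $L/\kappa$. Choose a henselian valuation ring dominating $R$ with residue field $L$, and let $M$ be its fraction field. Since $X$ is smooth, $X(M)\ne\emptyset$. So $X$ has a point over a subfield $M_0$ with $\trdeg_FM_0\le\cd\alpha_F$. Since $X$ is proper, it has a point over the residue field $L_0\subseteq L$ of $M_0$. Finally, $\trdeg_\kappa L_0\le\trdeg_FM_0$.
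\end{proof}

The rest of this section is needed only for Theorem~\ref{t.index}(c). The idea of restricting a rational map step by step along an invariant flag is that of Koll\'ar and Szab\'o in their appendix to \cite{ry}. For an earlier comparison between characteristics $0$ and $p$ in the theory of essential dimension, see \cite{brv2}.

\begin{proposition}\label{p.wild}
Let $F$ be a field of characteristic $p$, let $n$ be a power of $p$, and let $u\in F\smallsetminus F^p$. Let $\beta\in\Br F$ have order prime to $p$. Then there are an extension $F_1/F$ and a class $\chi\in\H^1(F_1,\ZZ/n)$ such that
\[
\cd\bigl((\chi,u)+\beta_{F_1}\bigr)\ge n-1+\cd\beta .
\]
\end{proposition}

\begin{proof}
Set $F'=F(u^{1/n})$ and $U=(\mathrm R_{F'/F}\gm)/\gm$. This is a smooth commutative unipotent group of dimension $n-1$. It is an open subscheme of the projective space $\PP(F')$ of lines in the $F$-vector space $F'$. If $L$ is the function field of a smooth $F$-variety, then $L\otimes_FF'$ is a field, and so
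\begin{equation}\label{e.wound}
U(L)=\PP(F')(L).
\end{equation}

Embed $U$ in some $\mathrm{GL}_m$, and let it act by left multiplication on the space $W$ of $m\times m$ matrices. Let $F_1=F(W)^U$, and let $Z$ be the generic fiber of $\mathrm{GL}_m\to U\backslash\mathrm{GL}_m$. It is a $U$-torsor over $F_1$ with function field $F(W)$. Let $\alpha\in\Br F_1$ be its image under the connecting map of
\[
1\longrightarrow\gm\longrightarrow\mathrm R_{F'/F}\gm\longrightarrow U\longrightarrow1 .
\]
The middle group has trivial $\H^1$ over every field. So an extension of $F_1$ splits $\alpha$ if and only if $Z$ has a point over it. Moreover $\alpha$ is split by $F_1(u^{1/n})$. By a theorem of Albert \cite[Chapter~VII, Theorem~28]{albert}, every class with this property has the form $(\chi,u)$ with $\chi\in\H^1(F_1,\ZZ/n)$.

Let $Y$ be a Brauer--Severi variety over $F$ of class $\beta$, and put
\[
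c=\cd(\alpha+\beta_{F_1}),\qquad e=\dim U+\dim Y-c .
\]
The orders of $\alpha$ and $\beta$ are coprime, so a field splits their sum exactly when $Z\times Y$ has a point over it. Applying the definition of $c$ to the function field of $Z\times Y$, we get a rational map $f\colon Z\times Y\dashrightarrow Z\times Y$ over $F_1$ whose image has dimension at most $c$. We can write
\[
f(w,y)=\bigl(\gamma(w,y)\,w,\ h(w,y)\bigr),
\]
where $(\gamma,h)\colon W\times Y\dashrightarrow U\times Y$ is a rational map over $F$.

Since $U$ is unipotent, there is a complete flag $W=W_N\supset\dots\supset W_0=0$ of $U$-invariant subspaces defined over $F$. Starting from $(\gamma_N,h_N)=(\gamma,h)$, we define rational maps
\[
(\gamma_i,h_i)\colon W_i\times Y\dashrightarrow U\times Y
\]
by successive restriction. To see that this is possible, view $(\gamma_i,h_i)$ as a map to the proper variety $\PP(F')\times Y$. It is then defined at the generic point of the divisor $W_{i-1}\times Y$, and by \eqref{e.wound} it sends that point into $U\times Y$.

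Now consider the rational self-maps of $W_i\times U\times Y$ given by
\[
\Phi_i(w,t,y)=\bigl(w,\ t\,\gamma_i(tw,y),\ h_i(tw,y)\bigr).
\]
We claim that the image of $\Phi_i$ has codimension at least $e$ for every $i$.

Over the generic point $w$ of $W$, the map $t\mapsto tw$ identifies $U$ with the base change of $Z$, and $\Phi_N$ with the base change of $f$. This proves the claim for $i=N$.

Assume the claim for some $i>0$. Let $\Omega$ be the open set of points $(w,t,y)$ such that $(\gamma_i,h_i)$ is defined at $(tw,y)$. By the fiber dimension theorem, every component of every non-empty fiber of $\Phi_i|_\Omega$ has dimension at least $e$. Because $W_{i-1}$ is invariant, $\Omega$ meets $W_{i-1}\times U\times Y$, and $\Phi_i$ restricts to $\Phi_{i-1}$ on the intersection. This intersection is a union of fibers, since $\Phi_i$ preserves the first coordinate. The claim for $i-1$ follows.

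For $i=0$ we have $\Phi_0(t,y)=(t\,\gamma_0(y),h_0(y))$. The closure of its image is the product of $U$ and the closure of the image of $h_0\colon Y\dashrightarrow Y$. The latter has dimension at least $\cd\beta$. Hence $e\le\dim Y-\cd\beta$, that is, $c\ge n-1+\cd\beta$.
\end{proof}

\begin{corollary}\label{c.two}
Let $n$ and $m$ be powers of distinct primes, and suppose that $\chr k$ is $0$ or divides $nm$. Then there is a cyclic algebra of degree $nm$ over an extension of $k$ whose class $\alpha$ satisfies $\cd\alpha\ge n+m-2$.
\end{corollary}

\begin{proof}
Suppose first that $\chr k=p$ divides $nm$, say $p\mid n$. Let $\beta=(\psi,u)$ be the class of index $m$ from Example~\ref{ex.generic}. The variable $u$ is not a $p$-th power, and $\cd\beta=m-1$ by \eqref{e.karpenko}. With $\chi$ as in Proposition~\ref{p.wild}, the class $(\chi+\psi,u)$ has the required property.

Suppose now that $\chr k=0$, and let $p$ be the prime dividing $n$. Extend the $p$-adic valuation of $\QQ$ to $k$. The first case gives a suitable class $(\theta,u)$ over an extension $L$ of the residue field. Choose a henselian valuation ring $R$ with residue field $L$ that dominates the valuation ring of $k$. Both $\theta$ and $u$ lift to $R$, and the lifts define a cyclic Azumaya algebra of degree $nm$. By Lemma~\ref{l.specialize}, its class over the fraction field of $R$ has the required property.
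\end{proof}

The number $n+m-2$ is the one given by the formula of Colliot-Th\'el\`ene, Karpenko and Merkurjev \cite{ckm}, who established it for algebras of index $6$ in characteristic $0$.

\section{Tate curves and a lower bound}

In this section we prove Theorem~\ref{t.lower}. Let $\alpha=(\chi,u)$ be the given class, defined over a field $F_1\supseteq k$. Set $F=F_1(\!(t)\!)$, and let $E$ be the Tate curve over $F$ with parameter
\[
q=ut^d .
\]
Its $j$-invariant has a pole at $t=0$, so it is transcendental over $k$. In particular $\Aut(E)=\ZZ/2$.

For every $n$ there is an exact sequence of finite group schemes
\begin{equation}\label{e.tate}
0\longrightarrow\mmu_n\longrightarrow E[n]\overset{\pi}{\longrightarrow}\ZZ/n\longrightarrow0
\end{equation}
in which $\pi^{-1}(1)$ is the torsor of $n$-th roots of $q$. The Weil pairing induces the standard pairing between $\mmu_n$ and $\ZZ/n$, up to sign. These facts hold in every characteristic \cite[\S\S8.7--8.8]{kama}. Consequently, for $n=d$ and any extension $L/F$, the connecting map sends $\chi_L$ to $\pm(\chi,q)=\pm\alpha_L$ in $\H^2(L,\mmu_d)\subseteq\Br L$. Thus
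\begin{equation}\label{e.lift}
\chi_L\text{ lifts to }\H^1(L,E[d])\iff L\text{ splits }\alpha .
\end{equation}

An arbitrary lift gives a curve whose index is only known to divide $d^2$. The next lemma chooses a better one.

\begin{lemma}\label{l.lift}
If $K/F$ splits $\alpha$, then $\chi_K$ has a lift $\xi\in\H^1(K,E[d])$ such that the index of $E_\xi$ divides $d$.
\end{lemma}

\begin{proof}
View the subgroup scheme $\mmu_d\subset E$ as a symmetric effective divisor $D$ of degree $d$. The group scheme $E[d]$ acts on $|D|$. For $\xi\in\H^1(K,E[d])$, let $\Delta(\xi)\in\Br K$ be the class of the twist of $|D|$ by $\xi$. If $\Delta(\xi)=0$, then $E_\xi$ has an effective divisor of degree $d$.

Up to sign, $\Delta$ is the connecting map of the theta group of $\cO(D)$. By a formula of Zarhin \cite{zarhin} (see \cite[\S4.1]{pr} for the fppf version),
\[
\Delta(\xi+\eta)=\Delta(\xi)+\Delta(\eta)\pm\xi\cup\eta,
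\]
where the cup product is taken with respect to the Weil pairing. Since $\mmu_d$ fixes the point $D\in|D|$, the map $\Delta$ vanishes on classes coming from $\mmu_d$. So if $\xi$ lifts $\chi_K$, and $\eta_s$ denotes the image of $s\in K^*/K^{*d}=\H^1(K,\mmu_d)$, then
\[
\Delta(\xi+\eta_s)=\Delta(\xi)\pm(\chi,s).
\]

By \eqref{e.lift} some lift $\xi$ exists. Over the cyclic extension of $K$ cut out by $\chi$, it comes from $\mmu_d$. That extension therefore splits $\Delta(\xi)$, so $\Delta(\xi)=(\chi,b)$ for some $b\in K^*$. For $s=b$ or $s=b^{-1}$, the lift $\xi+\eta_s$ satisfies $\Delta(\xi+\eta_s)=0$.
\end{proof}

From now on let $X$ be a Brauer--Severi variety of class $\alpha_F$, let $K=F(X)$, let $\xi$ be given by Lemma~\ref{l.lift}, and set $C=E_\xi$. Let $z$ be a variable, and let $v$ be the valuation of $K(z)$ at $z=\infty$.

\begin{lemma}\label{l.count}
Let $L$ be $K$ or $K(z)$. Let $F\subseteq K_0\subseteq L$ be algebraically closed in $L$, and suppose that $\xi_L$ descends to $K_0$.
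\begin{enumeratea}
\item If $L=K$, then $\trdeg_FK_0\ge\cd\alpha$.
\item If $L=K(z)$ and $v$ is non-trivial on $K_0$, then $\trdeg_FK_0\ge\cd\alpha+1$.
\end{enumeratea}
\end{lemma}

\begin{proof}
Let $\xi_0$ be a class over $K_0$ that induces $\xi_L$. The map $\H^1(K_0,\ZZ/d)\to\H^1(L,\ZZ/d)$ is injective, so $\xi_0$ lifts $\chi_{K_0}$. By \eqref{e.lift}, $K_0$ splits $\alpha$. Also $\cd\alpha_F\ge\cd\alpha$, by Lemma~\ref{l.specialize} applied to $F_1[\![t]\!]$. This proves (a).

In case (b), $v$ is trivial on $F$. The residue field of $K_0$ is a subfield of $K$, of transcendence degree at most $\trdeg_FK_0-1$ over $F$. It splits $\alpha$, because $X$ is proper. Hence $\trdeg_FK_0-1\ge\cd\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lower}]
(a) Apply Lemma~\ref{l.j} to $C$, obtaining a field $K_0$. By Lemma~\ref{l.descent}(b), $\xi$ descends to $K_0$. Lemma~\ref{l.count}(a) now gives
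\[
\ed_kC-1\ge\trdeg_FK_0\ge\cd\alpha .
\]

(b) Let $\eta\in\H^1(K(z),E[\ell])$ be the image of the class of $z$ in $\H^1(K(z),\mmu_\ell)$. Let $C'$ be the twist of $E$ over $K(z)$ by the torsor $(\xi,\eta)$ under $E[\ell d]=E[d]\times E[\ell]$. It becomes isomorphic to $C$ over $K(z^{1/\ell})$, so its index divides $\ell d$.

Apply Lemma~\ref{l.j} to $C'$, obtaining $K_0\subseteq K(z)$. By Lemma~\ref{l.descent}(b), both $\xi_{K(z)}$ and $\eta$ descend to $K_0$. A descent of $\eta$ has trivial image in $\H^1(K_0,\ZZ/\ell)$, because this group injects into $\H^1(K(z),\ZZ/\ell)$. So it comes from some $z_0\in K_0^*$. By \eqref{e.tate}, $z_0/z$ is a power of $q$ times an $\ell$-th power in $K(z)$. Hence $v(z_0)\equiv-1\pmod\ell$, and $v$ is non-trivial on $K_0$. Lemma~\ref{l.count}(b) gives $\ed_kC'\ge\cd\alpha+2$.

(c) Here $C$ is a double cover of $\PP^1_K$, with involution $\iota\colon x\mapsto\lambda-x$ for a line bundle $\lambda$ of degree $2$. Let $\tau$ be the $\ZZ/2$-torsor over $K(z)$ given by the extension $K(s)$, where $s^2-s=z$. It is ramified at $v$ in every characteristic. Let $C'$ be the twist of $C_{K(z)}$ by $\tau$, acting through $\iota$. It is again a double cover of $\PP^1$, and its Jacobian is the quadratic twist of $E$ by $\tau$.

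Apply Lemma~\ref{l.j} to $C'$, obtaining a model $C_0'$ over $K_0\subseteq K(z)$ with Jacobian $J$. Then $\tau_0=\Isom(E_{K_0},J)$ is a $\ZZ/2$-torsor over $K_0$ that induces $\tau$. If $v$ were trivial on $K_0$, then $\tau$ would be unramified at $v$. So $v$ is non-trivial on $K_0$.

By Lemma~\ref{l.descent}(a), applied to $K_0\subseteq K(z)\subseteq K(s)$, the class of the fibers of $C'\to\PP^1$ is defined over $K_0$. Hence so is the involution of $C'$. Twisting $C_0'$ by $\tau_0$ through this involution gives a model of $C_{K(z)}$ over $K_0$. By Lemma~\ref{l.descent}(b), $\xi_{K(z)}$ descends to $K_0$. Lemma~\ref{l.count}(b) gives $\ed_kC'\ge\cd\alpha+2$.
\end{proof}

\section{The essential dimension of $\cM_{1,0}^d$ and $\cM_{1,0}^{\le d}$}

\begin{proof}[Proof of Theorem~\ref{t.index}]
Part (a) is Proposition~\ref{p.upper}.

For (b), we have $d=d_1$, or $d=2d_1$ with $d_1$ odd. Example~\ref{ex.generic} and \eqref{e.karpenko} give a cyclic algebra of degree $d_1$ with $\cd\alpha=d_1-1$. In the first case Theorem~\ref{t.lower}(a) gives the lower bound $d_1=\sigma(d)$. In the second, Theorem~\ref{t.lower}(b) with $\ell=2$ gives $d_1+1=\sigma(d)$.

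For (c), Corollary~\ref{c.two} gives a cyclic algebra of degree $d_1d_2$ with $\cd\alpha\ge d_1+d_2-2$. If $r=2$, Theorem~\ref{t.lower}(a) gives the lower bound $d_1+d_2-1=\sigma(d)$. If $r\ge3$, let $\ell$ be the prime dividing $d_3$. Then Theorem~\ref{t.lower}(b) gives
\[
\ed\cM_{1,0}^d\ge\ed\cM_{1,0}^{\ell d_1d_2}\ge d_1+d_2 .
\]
This equals $\sigma(d)$ when $r=3$ and $d_3=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
A curve of index $1$ is isomorphic to its Jacobian, so the two have the same fields of definition. Thus $\ed\cM_{1,0}^{\le1}=\ed\cM_{1,1}$. This equals $2$ over every field, by \cite[Theorem~1.2]{brv} and the last section of Fakhruddin's appendix to that paper.

For $d=2$, combine Proposition~\ref{p.two} with Theorem~\ref{t.lower}(c), applied to a quaternion division algebra.

Let $d\ge3$, and let $Q$ be the largest prime power not exceeding $d$. By Theorem~\ref{t.index}(b),
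\[
\ed\cM_{1,0}^{\le d}\ge\ed\cM_{1,0}^Q=Q .
\]
Conversely, let $C$ have index $e\le d$. If $e\le2$, then $\ed_kC\le3\le Q$. If $e\ge3$ is a prime power, then $\ed_kC\le\sigma(e)=e\le Q$. Otherwise $e=ab$ with $a,b\ge2$ coprime, and
\[
\ed_kC\le\sigma(e)\le a+b-1\le\frac{ab}{2}+1\le\frac d2+1 .
\]
The interval $(d/2,d]$ contains a power of $2$, so $Q\ge\lfloor d/2\rfloor+1$. Hence $\ed_kC\le Q$ in this case too.
\end{proof}

The \emph{period} of a curve of genus one is the order of its class as a torsor under its Jacobian. We finish by showing that the index cannot be replaced by the period in these theorems. In terms of the period, the growth is quadratic.

\begin{proposition}\label{p.period}
Let $n=p^a>1$, where $p\ne\chr k$ is a prime. Every curve of genus one and period dividing $n$ has essential dimension at most $n^2$. Some such curve has essential dimension at least $n^2/p+1$.
\end{proposition}

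\begin{proof}
A curve of period dividing $n$ has the form $E_\xi$ with $\xi\in\H^1(K,E[n])$. It contains $\xi$ as a divisor of degree $n^2$, so the upper bound follows from Proposition~\ref{p.upper}.

Let $E$ be an elliptic curve over $\overline k(j)$ whose $j$-invariant is the variable $j$. By Igusa's theorem \cite{igusa}, the Galois group acts on $E[n]$ through all of $\mathrm{SL}_2(\ZZ/n)$. Let $S$ be the subgroup of matrices that are upper triangular and unipotent modulo $p$; it has order $p^{3a-2}$. Let $F$ be the corresponding finite extension of $\overline k(j)$.

Over $F$, the group $G=E[n]$ is a $p$-group of multiplicative type, split by a Galois extension of $p$-power degree. By \cite[Theorem~1.1]{lmmr}, the essential dimension of such a group is the least dimension of a faithful representation. The weights of a faithful representation form an $S$-stable generating set of the character group, which the Weil pairing identifies with $(\ZZ/n)^2$. Such a set contains a vector whose second coordinate is a unit. The stabilizer of this vector in $S$ has order $p^{a-1}$, so its orbit has $p^{2a-1}$ elements. Thus $\ed_FG\ge n^2/p$.

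Let $V$ be a faithful representation of $G$, and let $\xi$ be the generic torsor over $K=F(V)^G$. Then $\ed_F\xi=\ed_FG$. Lemma~\ref{l.j} and Lemma~\ref{l.descent}(b), with $K'=F(V)$, give $\ed_kE_\xi\ge\ed_FG+1\ge n^2/p+1$.
\end{proof}

\begin{question}
Is $\ed\cM_{1,0}^d=\sigma(d)$ for every $d\ge3$? By Theorem~\ref{t.lower}(a), it would be enough to find one cyclic algebra of degree $d$, over some extension of $k$, with canonical dimension $\sigma(d)-1$. The proof of Corollary~\ref{c.two} passes to characteristic $p$, so it cannot be repeated for a further prime.
\end{question}

\end{document}
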